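# A short proof of Gerhardt's computation of the $R(S^1)$-graded TR-groups of $\mathbb F_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt described $\mathrm{TR}^n_\alpha(\mathbb F_p;p)$, for every virtual complex representation $\alpha$ of the circle, as an iterated pullback. We show that her theorem is a formal consequence of the integer-graded calculation of Hesselholt and Madsen. The Bökstedt class is invertible in the target of the map $\hat\Gamma$ and nilpotent on geometric fixed points. This forces $\hat\Gamma$ to factor through homotopy fixed points, where a Thom class removes the representation. No differentials or extensions have to be determined. A counting argument then gives the cyclic summands in closed form.

## 1. Introduction

Fix a prime $p$; the case $p=2$ is allowed. Let $T=\mathrm{THH}(\mathbb F_p)$, a genuine $S^1$-spectrum. For $\alpha\in R(S^1)$ put
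$$\mathrm{TR}^n_\alpha=\mathrm{TR}^n_\alpha(\mathbb F_p;p)=\pi_\alpha^{C_{p^{n-1}}}T.$$
Write $|\alpha|$ for the complex dimension, and $\alpha'=\rho_p^*(\alpha^{C_p})$, where $\rho_p:S^1\to S^1/C_p$ is the root isomorphism. An integer occurring in a degree denotes a trivial *real* representation.

Fix $n\ge1$ and $\alpha$. Define $\alpha_n=\alpha$ and $\alpha_{j-1}=\alpha_j'$. For $1\le j\le n$ put
$$d_j=|\alpha_j|,\qquad r_j=\min(j,d_j+1),\qquad A_j=\mathrm{TR}^j_{\alpha_j},$$
and put $A_0=0$. There are restriction maps $R:A_j\to A_{j-1}$, and maps $\hat\Gamma_j$ from $A_j$ to a homotopy group of a Tate spectrum. Both are recalled in Section 2.

**Theorem A** (Gerhardt [G, Theorem 1.1]). *For $1\le j\le n$, the target of $\hat\Gamma_j$ is cyclic of order $p^j$. Generators of these targets can be chosen so that the following hold.*

*(a) If $r_j\ge1$, this square is a pullback:*
$$
\begin{array}{ccc}
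A_j&\xrightarrow{\quad R\quad}&A_{j-1}\\
{\scriptstyle\hat\Gamma_j}\big\downarrow&&\big\downarrow{\scriptstyle\hat\Gamma_{j-1}}\\
\mathbb Z/p^j&\xrightarrow{\ 1\mapsto p^{r_j-1}\ }&\mathbb Z/p^{j-1}.
\end{array}
$$

*(b) If $r_j<1$, then $R:A_j\to A_{j-1}$ is an isomorphism and $\hat\Gamma_j=\phi_j\hat\Gamma_{j-1}R$, where $\phi_j:\mathbb Z/p^{j-1}\to\mathbb Z/p^j$ sends $1$ to $p^{1-r_j}$.*

For $j=1$ this is Gerhardt's base case: $\hat\Gamma_1$ is injective, and $A_1$ is $\mathbb Z/p$ if $r_1=1$ and zero otherwise.

Gerhardt also gives a recursion for the cyclic summands of $A_n$ [G, Theorem 1.2]. We obtain them without recursion. For $0\le i,j\le n$ put
$$h_j=\sum_{k=1}^j(d_k+1),\qquad m_{ij}=\min\{h_k:\min(i,j)\le k\le\max(i,j)\}.$$
Call $i$ *senior* to $j$ if $h_i>h_j$, or if $h_i=h_j$ and $i<j$.

**Theorem B.** *We have $\mathrm{TR}^n_\alpha\cong\bigoplus_{j=1}^n\mathbb Z/p^{\ell_j}$, where*
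$$
\ell_j=h_j-\max_{0\le i\le n}\mu_{ij},\qquad
\mu_{ij}=\begin{cases}m_{ij}&\text{if $i$ is senior to $j$},\\ \min(m_{ij},\,h_i-i)&\text{otherwise.}\end{cases}
$$

### Previous proofs

Hesselholt and Madsen computed the integer-graded groups, and those in degrees $q-\lambda$ for an actual representation $\lambda$ [HM, §5 and Proposition 9.1]. There are four treatments of general degrees.

- Gerhardt [G] computes the Tate, homotopy orbit and homotopy fixed point spectral sequences of $S^{-\alpha}\wedge T$, with their extensions. She identifies $\hat\Gamma_j$ by extending the stable range theorem [HM, Addendum 9.1] to virtual representations and descending from that range.
- Angeltveit and Gerhardt [AG] give an algorithm that also covers odd degrees. It uses a spectral sequence from homotopy orbits to TR, with $\mathbb Z/p^l$ coefficients for all $l$.
- Sulyma [S] streamlines that spectral sequence using Euler and orientation classes, and applies it to TF of perfectoid rings. TR is reached through a further exact sequence or a spectral sequence of Mackey functors.
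- Zhang [Z1, Z2] determines the whole graded Tambara functor, with explicit formulas. He writes the groups as the kernel and cokernel attached to a zigzag of homotopy fixed point and Tate spectra, like that of Nikolaus and Scholze [NS, §II.4]. For $\mathbb F_p$, he uses the equivalence $T\simeq\Phi^{C_p}H\underline{\mathbb Z}$ and his calculation of the representation-graded homotopy of $H\underline{\mathbb Z}$.

### What is new

The contribution is the proof. Its only computational input is the integer-graded theorem of [HM], which is also an input to [G]. It needs no calculation of differentials or extensions, no stable range theorem in representation degrees, no Tate orbit lemma, and no comparison with $H\underline{\mathbb Z}$. Section 3 is the entire proof of Theorem A, including the identification of $\hat\Gamma_j$.

Theorem B follows from one elementary lemma, proved in Section 4. In view of [Z1, Z2], we claim no priority for the existence of explicit formulas. Section 5, which is not needed for Theorems A and B, treats odd degrees and recovers Gerhardt's recursion.

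The ingredients have precedents. The factorization of $\hat\Gamma$ in Step 1 below is usually deduced from the Tate orbit lemma [NS, Lemma II.4.1], as in [Z2]. We get it from a nilpotence argument of a standard kind; compare [GM, MNN]. The relation $\sigma t=p$ is familiar from [HM] and [NS, §IV.4], and invertible orientation classes are used in [S]. Section 4 combines the presentation of $p$-groups by trees, going back to Crawley and Hales [CH], with the "elder rule" of persistent homology (see [C]).

## 2. Definitions and the input

The constructions recalled here are standard; see [GM] and [HM, §2].

Let $E=ES^1$, and let $\tilde E$ be the cofiber of $E_+\to S^0$. For a genuine equivariant spectrum $X$, put $X^h=F(E_+,X)$ and $X^t=\tilde E\wedge X^h$. The *Tate square*
$$
\begin{array}{ccc}
X&\longrightarrow&\tilde E\wedge X\\
{\scriptstyle\Gamma}\big\downarrow&&\big\downarrow\\
X^h&\xrightarrow{\ \mathrm{can}\ }&X^t
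\end{array}\tag{1}
$$
is homotopy cartesian. On fixed points for a finite group $C$, its horizontal fibers are the homotopy orbits $X_{hC}$. If $X$ is a ring spectrum, (1) is a square of ring spectra.

Put $N=n+1\ge2$ and $G=C_{p^N}$. Equivalences will always mean equivalences after restriction to $G$. Abbreviate
$$\pi^j_\beta X=\pi_\beta^{C_{p^{j-1}}}X\quad(j\ge1),\qquad \pi^0_\beta X=0.$$

For a representation $V$, the cofiber of $S^{V^{C_p}}\to S^V$ is built from free $G$-cells, so smashing with $\tilde E$ kills it. This gives a natural identification, induced by an equivalence of fixed point spectra:
$$
\pi^j_\beta(\tilde E\wedge X)\cong\pi^{j-1}_{\beta'}\big(\rho_p^*(\tilde E\wedge X)^{C_p}\big).\tag{2}
$$
For $j=1$ both sides vanish.

The spectrum $T$ is a commutative ring spectrum, and its cyclotomic structure is a multiplicative equivalence $T\simeq\rho_p^*(\tilde E\wedge T)^{C_p}$. Applying $\rho_p^*(-)^{C_p}$ to the right column of (1) therefore gives a ring map
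$$\hat\Gamma:T\longrightarrow\hat T:=\rho_p^*(T^t)^{C_p}.$$
By definition, $\hat\Gamma_j$ is the induced map on $\pi^j_\beta$. By (2), applying $\pi^j_\beta$ to the Tate square of $T$ gives the following square, whose top row defines $R$:
$$
\begin{array}{ccc}
\mathrm{TR}^j_\beta&\xrightarrow{\quad R\quad}&\mathrm{TR}^{j-1}_{\beta'}\\
{\scriptstyle\Gamma}\big\downarrow&&\big\downarrow{\scriptstyle\hat\Gamma_{j-1}}\\
\pi^j_\beta T^h&\xrightarrow{\ \mathrm{can}\ }&\pi^j_\beta T^t=\pi^{j-1}_{\beta'}\hat T.
\end{array}\tag{3}
$$

We quote one calculation. It concerns integer degrees only.

**Input** (Hesselholt–Madsen [HM, §5, in particular Proposition 5.4]). *For each $j\ge1$:*

1. *$\mathrm{TR}^j_*=\mathbb Z/p^j[\sigma_j]$, with $\sigma_j$ in degree $2$.*
2. *$R(\sigma_{j+1})$ is a unit multiple of $p\sigma_j$.*
3. *$\hat\Gamma_j$ identifies $\pi^j_*\hat T=\pi_*T^{tC_{p^j}}$ with the localization $\mathbb Z/p^j[\sigma_j^{\pm1}]$.*

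Write $\sigma$ for $\sigma_{N+1}\in\pi_2^GT$ and also for its image in $\pi_2^GT^h$. Classes keep their names under restriction to subgroups.

## 3. Proof of Theorem A

### Step 1. There is a ring map $\varphi:T^h\to\hat T$ with $\hat\Gamma=\varphi\,\Gamma$.

The image of $\sigma$ in $\pi_*^G(\tilde E\wedge T)=\mathbb Z/p^N[\sigma_N]$ is $R(\sigma)$. It is divisible by $p$, hence nilpotent. The image of $\sigma$ in $\pi_*^G\hat T$ is a unit. Its image in $\pi_*^G(\tilde E\wedge\hat T)$ is therefore both nilpotent and a unit.

So the $G$-ring spectrum $\tilde E\wedge\hat T$ is zero. So is $\hat T^t$, which receives a ring map from it. The Tate square of $\hat T$ now shows that $\hat T\to\hat T^h$ is an equivalence. Take $\varphi$ to be
$$T^h\xrightarrow{\ \hat\Gamma^h\ }\hat T^h\simeq\hat T.$$

### Step 2. The maps $\varphi$ and $\mathrm{can}$ in integer degrees.

On underlying spectra, the fiber of $\hat\Gamma$ has homotopy only in degrees $\le-3$, by the Input for $j=1$. Homotopy fixed points preserve this bound. On $C$-fixed points, the fiber of $\mathrm{can}$ is $T_{hC}$, which is connective. Hence, for every subgroup $C\le G$,
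$$
\varphi\text{ is bijective on }\pi_i^C\text{ for }i\ge0,\qquad
\mathrm{can}\text{ is bijective on }\pi_i^C\text{ for }i<0.\tag{4}
$$

Use (4) to choose $t\in\pi^G_{-2}T^h$ such that $\mathrm{can}(t)$ is a unit. By (4) again, the ring map $\mathrm{can}$ on $\pi_0^G$ is the reduction $\mathbb Z/p^{N+1}\to\mathbb Z/p^N$. It sends $\sigma t$ to $\hat\Gamma_N(R\sigma)\,\mathrm{can}(t)$, which is $p$ times a unit. Since $N\ge2$, the class $\sigma t$ is itself $p$ times a unit. Rescale $t$ so that $\sigma t=p$. Then $\varphi(\sigma)$ and $\mathrm{can}(t)$ are units, and
$$
\varphi(t)=p\,\varphi(\sigma)^{-1},\qquad \mathrm{can}(\sigma)=p\,\mathrm{can}(t)^{-1}.\tag{5}
$$
These statements persist under restriction to subgroups.

### Step 3. A Thom class removes the representation.

Let $\beta\in R(S^1)$ and $d=|\beta|$. The underlying spectrum of $S^{2d-\beta}\wedge T$ is that of $T$, so its homotopy is even. The cells of $BS^1$ are even too. There is thus no obstruction to lifting $1\in\pi_0T$ to a class
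$$u\in\pi_0(S^{2d-\beta}\wedge T)^{hS^1}=\pi^{S^1}_{\beta-2d}T^h.$$
Multiplication by $u$ is a map
$$(S^{\beta-2d}\wedge T)^h\simeq S^{\beta-2d}\wedge T^h\longrightarrow T^h.$$
It is an underlying equivalence between spectra of the form $X^h$, so it is an equivalence. Thus $u$ is a unit, and so are $\varphi(u)$ and $\mathrm{can}(u)$.

Multiplication by these three units identifies the homotopy groups of the diagram
$$\hat T\xleftarrow{\ \varphi\ }T^h\xrightarrow{\ \mathrm{can}\ }T^t$$
in degree $2d+i$ with those in degree $\beta+i$, compatibly with both maps. In particular,
$$
\pi^j_\beta\hat T\cong\mathbb Z/p^j,\qquad \pi^j_\beta T^t\cong\mathbb Z/p^{j-1},\qquad \pi^j_{\beta+1}T^t=0.\tag{6}
$$
By (4) and (5), the group $\pi^j_\beta T^h$ is cyclic, and for suitable generators of the targets the two maps are as follows:
$$
\begin{array}{c|c|c|c}
&\text{generator of }\pi^j_\beta T^h&\varphi&\mathrm{can}\\ \hline
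d\ge0&u\,\sigma^d&\text{bijective}&1\mapsto p^d\\
d<0&u\,t^{-d}&1\mapsto p^{-d}&\text{bijective}
\end{array}\tag{7}
$$

### Step 4. Conclusion.

Take $\beta=\alpha_j$. Since $\pi^j_{\beta+1}T^t=0$, the Mayer–Vietoris sequence of (1) shows that (3) is a pullback of abelian groups.

If $r_j\ge1$, then $d_j\ge0$. Use $\varphi$ to identify the lower left corner of (3) with $\pi^j_\beta\hat T\cong\mathbb Z/p^j$. The left map becomes $\varphi\Gamma=\hat\Gamma_j$. The bottom map sends $1$ to $p^{d_j}$, which equals $p^{r_j-1}$ in $\mathbb Z/p^{j-1}$. This is (a).

If $r_j<1$, then $d_j<0$. The bottom map of (3) is bijective, hence so is $R$. Moreover
$$\hat\Gamma_j=\varphi\,\Gamma=(\varphi\circ\mathrm{can}^{-1})\,\hat\Gamma_{j-1}R,$$
and $\varphi\circ\mathrm{can}^{-1}$ sends $1$ to $p^{-d_j}=p^{1-r_j}$. This is (b).

In either case, a change of generator of $\mathbb Z/p^{j-1}$ can be absorbed by rescaling the generator of $\mathbb Z/p^j$. So the generators can be chosen successively for $j=1,\dots,n$. ∎

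## 4. Proof of Theorem B

Embed $\mathbb Z/p^j$ in $\mathbb Q/\mathbb Z$ by $1\mapsto p^{-j}$. For $a\in A_n$ put $y_j=\hat\Gamma_j(R^{n-j}a)\in\mathbb Q/\mathbb Z$, and put $y_0=0$. Applied repeatedly, Theorem A identifies $A_n$ with the group of all sequences $(y_0,\dots,y_n)$ in $\mathbb Q/\mathbb Z$ satisfying $p^jy_j=0$ and
$$
y_{j-1}=p^{d_j+1}y_j\ \text{ if }d_j\ge0,\qquad
y_j=p^{-(d_j+1)}y_{j-1}\ \text{ if }d_j<0.\tag{8}
$$

Given any integers $h_0,\dots,h_n$ and nonnegative integers $c_0,\dots,c_n$, let $M(h,c)$ be the finite abelian group with generators $z_0,\dots,z_n$ and relations
$$
p^{c_j}z_j=0,\qquad z_i=p^{h_j-h_i}z_j\quad\text{whenever }|i-j|=1\text{ and }h_i\le h_j.
$$
For the $h_j$ of Theorem B and $c_j=j$, (8) says exactly that
$$A_n\cong\operatorname{Hom}(M(h,c),\mathbb Q/\mathbb Z).$$
A finite abelian group is isomorphic to its dual, so it suffices to decompose $M(h,c)$.

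Draw a *box* $(j,s)$ in column $j$ at each integer level $s\le h_j$. Call the box *dead* if $s\le h_j-c_j$. A *run* is a maximal horizontal string of adjacent boxes. A run is *live* if it contains no dead box; there are finitely many live runs. The *owner* of a run is the most senior column that it meets, that is, the leftmost of the tallest.

**Lemma.** *Let $\ell_j$ be the number of live runs owned by column $j$. Then $M(h,c)\cong\bigoplus_{j=0}^n\mathbb Z/p^{\ell_j}$.*

*Proof.* Let the box $(j,s)$ stand for $p^{h_j-s}z_j$. With all boxes as generators, the defining relations become: horizontally adjacent boxes are equal, dead boxes are zero, and $p$ times a box is the box beneath it.

The boxes beneath a run lie in a single run, which is not live if the upper run is not live. So $M(h,c)$ has a presentation with one generator and one relation for each live run. The relation says that $p$ times the run equals the run beneath it, or zero if that run is not live. Ordered by level, the relation matrix is triangular with $p$ on the diagonal. Hence
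$$|M(h,c)|=p^{\ell_0+\dots+\ell_n}.$$

Runs through column $j$ can only widen as we descend. So those that are live and owned by $j$ are the top $\ell_j$ of them. Consider the next one, at level $h_j-\ell_j$.

- If it is not live, put $b_j=z_j$.
- Otherwise it meets a column $i$ senior to $j$. Put $b_j=z_j-p^{h_i-h_j}z_i$.

In both cases $p^{\ell_j}b_j=0$. By induction on seniority, the $b_j$ generate $M(h,c)$. They define a surjection $\bigoplus_j\mathbb Z/p^{\ell_j}\to M(h,c)$ between groups of the same order, which is therefore an isomorphism. ∎

The run through $(j,s)$ meets column $i$ exactly when $s\le m_{ij}$. So it is owned by another column exactly when $s\le m_{ij}$ for some $i$ senior to $j$. It contains a dead box exactly when $s\le\min(m_{ij},h_i-c_i)$ for some $i$.

With $c_i=i$, the run is therefore live and owned by $j$ exactly when $\max_i\mu_{ij}<s\le h_j$. Also $\ell_0=0$, because $c_0=0$. This proves Theorem B. ∎

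**Example.** Let $(d_1,\dots,d_4)=(0,0,-2,1)$, so that $h=(0,1,2,1,3)$. Label the boxes of each live run by its owner, and all other boxes by `x`:

```
level 3                4
level 2          2     4
level 1       4  4  4  4
level 0    x  x  x  x  x
column     0  1  2  3  4
```

Thus $\mathrm{TR}^4_\alpha\cong\mathbb Z/p\oplus\mathbb Z/p^3$.

**Remark.** If $\ell_j>0$, then $j$ is senior to its neighbors. This means that $d_j\ge0$, and that either $j=n$ or $d_{j+1}<0$. So there is at most one summand for each maximal block of nonnegative terms in $(d_1,\dots,d_n)$. In particular, $\mathrm{TR}^n_\alpha$ is cyclic when this sequence is monotone, as in the two special cases at the end of [G].

## 5. Complements

### 5.1. Odd degrees

The same lemma gives the remaining $RO(S^1)$-graded groups, first computed in [AG].

**Proposition.** *We have $\mathrm{TR}^n_{\alpha-1}\cong M(h,c)$ for $h_j=-(d_1+\dots+d_j)$ and $c=(0,1,\dots,n-1,0)$.*

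*Proof.* Let $P_j$, $H_j$, $K_j$ be the $C_{p^{j-1}}$-fixed points of $S^{-\alpha_j}\wedge X$ for $X=T,\ T^h,\ \hat T$ respectively. By (1) and (2), $P_1\simeq H_1$ and $P_j\simeq P_{j-1}\times_{K_{j-1}}H_j$. By Step 1, the map $P_{j-1}\to K_{j-1}$ factors through $H_{j-1}$. So $P_n$ is the homotopy limit of
$$H_1\to K_1\leftarrow H_2\to\cdots\to K_{n-1}\leftarrow H_n.$$

All these terms have even homotopy, by (4), Step 3 and the Input. Therefore $\pi_{-1}P_n$ is the cokernel of
$$\varphi-\mathrm{can}:\bigoplus_{j=1}^n\pi_0H_j\longrightarrow\bigoplus_{j=1}^{n-1}\pi_0K_j.$$
Let $z_j$ generate $\pi_0K_j\cong\mathbb Z/p^j$ as in Step 4, for $1\le j<n$, and set $z_0=z_n=0$. By (7), the summand $\pi_0H_j$ imposes the relation $z_j=p^{d_j}z_{j-1}$ if $d_j\ge0$, and $z_{j-1}=p^{-d_j}z_j$ if $d_j<0$. This is the presentation of $M(h,c)$. ∎

### 5.2. Gerhardt's recursion

Theorem B already determines the summands. To recover [G, Theorem 1.2] in its original form, we verify her recursion too. We use essentially her generators, and an order count shows that they are independent.

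At stage $j$ the recursion produces a list of $j$ pairs $(l,k)$, at least one of which has $k=0$. Write $g=l-k$. At stage $1$ the only pair is $(1,0)$ if $r_1=1$, and $(0,0)$ otherwise. To pass from stage $j-1$ to stage $j$, put $r=r_j$ and do the following.

- Replace each pair with $k\ge r$ by $(l,\min(l,k-r))$.
- If $r\le0$, this accounts for all the old pairs. Append $(0,0)$.
- If $r\ge1$, number the old pairs with $k<r$ as $1,\dots,s$, so that $g_1\ge\dots\ge g_s$. Replace them by $(\lambda_1,0),(\lambda_2,\lambda_2),\dots,(\lambda_s,\lambda_s),(0,0)$, where
$$\lambda_1=\min(j,r+g_1),\qquad\lambda_m=g_m+\max\big(k_m,\min_{v<m}k_v\big)\quad(m\ge2).$$

This is the recursion of [G, §6]. There, comparisons of the $k$'s are expressed through indices, the list being sorted by $k$ as required in [G, Proposition 4.2].

**Claim.** *At stage $j$ we have $A_j=\bigoplus_i(\mathbb Z/p^{l_i})\,e_i$, with $\hat\Gamma_j(e_i)=p^{-g_i}\in\mathbb Q/\mathbb Z$.*

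*Proof.* Stage $1$ is the base case of Theorem A. Assume the claim at stage $j-1$. If $r\le0$, then by (8) the group is unchanged and $\hat\Gamma$ is multiplied by $p^{-r}$, as required.

If $r\ge1$, then
$$A_j=\{(a,y)\in A_{j-1}\times p^{-j}\mathbb Z/\mathbb Z:\ \hat\Gamma_{j-1}(a)=p^ry\},\qquad\hat\Gamma_j(a,y)=y.$$
Since $p^{j-1}A_{j-1}=0$, a pair with $k_i\ge r$ has $g_i+r\le l_i\le j-1$. Consider these elements of $A_j$:

- $\zeta_i=(e_i,p^{-g_i-r})$ for each pair with $k_i\ge r$. It is killed by $p^{l_i}$.
- $\psi=(p^{r+g_1-\lambda_1}e_1,\ p^{-\lambda_1})$. It is killed by $p^{\lambda_1}$.
- $\nu_m=(e_m-p^{g_v-g_m}e_v,\ 0)$ for $2\le m\le s$, where $v<m$ minimizes $k_v$. It is killed by $p^{\lambda_m}$.

Their second coordinates are the required values of $\hat\Gamma_j$.

They generate $A_j$. Indeed, modulo the $\zeta_i$ and $\nu_m$, any element has the form $(xe_1,y)$. Here $p^{\lambda_1}y=0$, so subtracting a multiple of $\psi$ leaves a multiple of $(p^{g_1}e_1,0)$. The elements $(p^{g_m}e_m,0)$, for $1\le m\le s$, are all congruent modulo the $\nu$'s. One of them is zero, because some $k_m=0$.

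It remains to compare orders. Let $L$ be the length of $A_{j-1}$. The image of $(a,y)\mapsto\hat\Gamma_{j-1}(a)-p^ry$ has length $\max(g_1,j-r)$. So its kernel $A_j$ has length
$$L+j-\max(g_1,j-r)=L+\lambda_1-g_1.$$
Using $\max(x,y)=x+y-\min(x,y)$, telescoping, and recalling that $\min_mk_m=0$, we get
$$\sum_{m=2}^s\max\big(k_m,\min_{v<m}k_v\big)=\sum_{m=1}^sk_m.$$
Hence the new exponents also sum to $L+\lambda_1-g_1$, and the generators give a direct sum decomposition. ∎
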